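\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[headings]{fullpage}
\usepackage{parskip}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\def\U{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Cvar}{\mathcal{C}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Cau}{\mathrm{Cau}}
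\newcommand{\Lim}{\mathrm{lim}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\tv}[1]{\llbracket #1 \rrbracket}
\newcommand{\ub}{\vartriangleleft}

\title[Completions as open quotients]{Pointfree completions are open quotients of locales of Cauchy sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manuell has shown that the completion of a uniform locale $X$ is a triquotient of a locale of Cauchy sequences equipped with moduli. We show that the moduli can be dropped and the quotient made open. The Cauchy sequences themselves have a classifying locale, whose limit map is an open surjection and is the coequaliser of the identity and the shift. This follows from a constructive theorem about arbitrary proper filters, which applies equally to every strongly dense map out of an overt locale. We also determine the uniform spaces for which a sublocale of $X^\N$ is enough.
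\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A point in the completion of a uniform space need not be the limit of any sequence from the space. Manuell \cite{manuell2024sequences} discovered that this defect disappears in pointfree topology. For each pre-uniform locale $X$ he constructs a locale of \emph{modulated} Cauchy sequences and proves that its limit map onto the completion $\Cvar X$ is a lower triquotient \cite[Theorem 4.3]{manuell2024sequences}. For metric spaces a similar result had been obtained by Vickers \cite[\S 7]{vickers1997localic}, using sequences with a fixed rate of convergence.

Both constructions alter the notion of Cauchy sequence, because its usual definition is not a geometric formula. In Manuell's case the resulting locale depends on a base for the uniformity, its points carry extra data, and (as we will see) its limit map can fail to be open.

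We show that no alteration is needed. There is a locale $\Cau(X)$ whose generalised points are exactly the Cauchy sequences in $X$, and the limit map $\Cau(X) \to \Cvar X$ is an \emph{open} quotient (Theorem \ref{thm:main}). Moreover, to form this quotient it is enough to identify each sequence with the one obtained by deleting its first term. In other words, the opens of the completion are the shift-invariant opens of $\Cau(X)$. Manuell's theorem follows, since $\Cau(X)$ is a retract of his locale.

The uniformity turns out to be inessential. We prove the result for an arbitrary family of proper filters (Theorem \ref{thm:filters}). It follows that the closure of the image of any map out of an overt locale is an open quotient of a locale of convergent sequences (Theorem \ref{thm:dense}). Classically, this covers all dense extensions, such as compactifications and completions of nearness locales.

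We then settle two questions about how far such results can be pushed. A footnote in \cite[\S 2]{manuell2024sequences} suggests that single-valued moduli should also work, with no decidability assumption on the base. We show that the corresponding variant of the triquotient theorem is equivalent to excluded middle (Theorem \ref{thm:single}). One might also hope to use a \emph{sublocale} of $X^\N$, whereas $\Cau(X)$ generally has a finer topology. This is impossible in general, and for uniform spaces we give a necessary and sufficient condition (Theorem \ref{thm:product}).

Our construction is a localic relative of Mathias forcing \cite{mathias1977happy}, in which a condition consists of a finite stem and a set constraining all later terms. Basic opens of this shape were used by Lubarsky \cite[\S 2]{lubarsky2007cauchy} to topologise the Cauchy sequences of rationals for an independence proof. The proof of Theorem \ref{thm:product} borrows from the representation of first-countable spaces as open images of metric spaces due to Ponomarev \cite{ponomarev1960} and Hanai \cite{hanai1961}.

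\section{Background}

General references are \cite{PicadoPultr} for locales and \cite{manuell2024uniform} for the constructive theory of uniformities. Up to the end of Section \ref{sec:moduli} our arguments are valid in any topos with a natural numbers object. After that we work in ZFC.

\subsection{Locales and positivity}

We write $\O X$ for the frame of a locale $X$. A map $f\colon X \to Y$ has a frame homomorphism $f^*$ with right adjoint $f_*$, and $u \oplus v$ denotes a basic open of a product.

For a truth value $P$ we put $\tv{P} = \bigvee\{1 \mid P\}$ in any frame. These elements are preserved by frame homomorphisms. To prove $a \wedge \tv{P} \le b$ it suffices to prove $a \le b$ assuming $P$.

An open $a$ is \emph{positive}, written $a > 0$, if every cover of it is inhabited. Note that $f^*(a) > 0$ implies $a > 0$. A locale is \emph{overt} if $a \le \tv{a > 0}$ for all opens $a$. In that case a join is positive precisely when one of its terms is. Classically, positive means nonzero and all locales are overt.

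A sublocale is \emph{weakly closed} if it is cut out by relations of the form $b \le \tv{P}$. If $X$ is overt, the \emph{weak closure} of the image of $f\colon X \to Y$ is therefore cut out by the relations $b \le \tv{f^*(b) > 0}$ for $b \in \O Y$. We call $f$ \emph{strongly dense} if this is all of $Y$. Classically, these are the usual notions of closure and density.

\subsection{Filters and completions}

Let $T$ and $X$ be locales. A \emph{$T$-filter} on $X$ is a map $F\colon \O X \to \O T$ preserving finite meets. We regard it as a family of filters parametrised by $T$, with $F(a)$ the part of $T$ where the filter contains $a$. It is \emph{proper} if $F(a) \le \tv{a > 0}$ for all $a$.

For a cover $U$ of an overt locale, set $\st(a,U) = \bigvee\{u \in U \mid a \wedge u > 0\}$ and $U^\star = \{\st(u,U) \mid u \in U\}$. A \emph{pre-uniform locale} is an overt locale $X$ with a filter $\U$ (under refinement) of covers by positive opens, such that each $U \in \U$ is refined by $V^\star$ for some $V \in \U$. We write $a \ub_U b$ for $\st(a,U) \le b$, and $a \ub b$ if this holds for some $U \in \U$. The relation $\ub$ is contained in the order and compatible with it, is closed under finite meets, and interpolates. If every open $a$ equals $\bigvee_{b \ub a} b$, then $X$ is \emph{uniform}.

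A proper $T$-filter $F$ on $X$ is \emph{Cauchy} if $\bigvee_{u \in U} F(u) = 1$ for all $U \in \U$, and \emph{regular} if $F(a) = \bigvee_{b \ub a} F(b)$ for all $a$.

\begin{theorem}[{\cite[\S 4]{manuell2024uniform}, \cite[\S 1.3]{manuell2024sequences}}]
The completion $\Cvar X$ of a pre-uniform locale $X$ is overt and carries a regular Cauchy $\Cvar X$-filter $a \mapsto \widetilde a$ on $X$. Every regular Cauchy $T$-filter on $X$ has the form $a \mapsto y^*(\widetilde a)$ for a unique $y\colon T \to \Cvar X$. The covers $\{\widetilde u \mid u \in U\}$ for $U \in \U$ generate the uniformity of $\Cvar X$. The unit $\gamma\colon X \to \Cvar X$ is strongly dense and satisfies $\gamma^*(\widetilde a) = \bigvee_{b \ub a} b$.
\end{theorem}

\subsection{Quotients and suplattices}

Following \cite{manuell2024sequences}, we call $p\colon S \to T$ a \emph{lower triquotient} if there is a join-preserving map $p_\#\colon \O S \to \O T$ with $p_\#(1) = 1$ and $p_\#(w \wedge p^*(t)) = p_\#(w) \wedge t$. It is an \emph{open quotient}, or open surjection, if $p_\#$ can be taken to be left adjoint to $p^*$, and then we write it as $p_!$. Lower triquotients are regular epimorphisms \cite{plewe1997localic}.

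We use some standard facts about open maps \cite{joyal1984galois}. A locale is overt if it admits an open map to an overt locale, or an epimorphism from one. If $X$ is overt, then each projection $X \times S \to S$ is open, and its left adjoint sends $u \oplus w$ to $\tv{u > 0} \wedge w$.

\begin{lemma}\label{lem:cancel}
If a composite $qe$ is an open quotient, then $q$ is a lower triquotient.
\end{lemma}
\begin{proof}
Put $q_\# = (qe)_!\,e^*$. This preserves joins and $1$, and
\[q_\#(w \wedge q^*(t)) = (qe)_!(e^*(w) \wedge (qe)^*(t)) = q_\#(w) \wedge t. \qedhere\]
\end{proof}

To construct open quotients we use the coverage theorem in the following form.

\begin{theorem}[Coverage theorem \cite{abramsky1993quantales}]\label{thm:coverage}
Let a frame be presented by a $\wedge$-semilattice $M$ of generators, whose finite meets are to be preserved, and relations of the form $x \le \bigvee_i x_i$. Let $\varphi$ be a monotone map from $M$ to a complete lattice such that $\varphi(x \wedge y) \le \bigvee_i \varphi(x_i \wedge y)$ for each relation and each $y \in M$. Then $\varphi$ extends to a join-preserving map on the frame.
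\end{theorem}

\begin{lemma}\label{lem:criterion}
Let $T$ be a locale and $L$ a $\wedge$-semilattice. Form $p\colon S \to T$ by freely adjoining to $\O T$ elements $[c]$ for $c \in L$, preserving finite meets and subject to some relations of the form $t \wedge [c] \le \bigvee_i t_i \wedge [c_i]$. Suppose $\pi\colon L \to \O T$ is monotone and that
\begin{enumerate}
\item $\pi(1) = 1$ and $[c] \le p^*\pi(c)$ for all $c \in L$,
\item $t \wedge \pi(c \wedge d) \le \bigvee_i t_i \wedge \pi(c_i \wedge d)$ for each relation and each $d \in L$.
\end{enumerate}
Then $p$ is an open quotient and $p_!(p^*(t) \wedge [c]) = t \wedge \pi(c)$.
\end{lemma}
\begin{proof}
The frame $\O S$ is presented by the semilattice $\O T \times L$, the given relations, and the relations $(\bigvee_i t_i, 1) \le \bigvee_i (t_i,1)$. In particular, the opens $p^*(t) \wedge [c]$ form a base. By (ii) and Theorem \ref{thm:coverage}, the stated formula defines a join-preserving map $p_!$. The equation $p_!(w \wedge p^*(t)) = p_!(w) \wedge t$ is clear for basic $w$, and so holds for all $w$. Finally, (i) gives $p_!p^*(t) = t$ and $w \le p^*p_!(w)$, so $p_!$ is left adjoint to $p^*$.
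\end{proof}

\section{The locale of sequences refining a filter}

A \emph{$T$-sequence} $s$ in $X$ is a family of maps $s_n\colon T \to X$ indexed by $\N$. We put
\[\tau^s_N(a) = \bigwedge_{n \ge N} s_n^*(a), \qquad \tau^s(a) = \bigvee_{N \in \N} \tau^s_N(a),\]
where the infinite meet is taken in the frame $\O T$. Thus $\tau^s(a)$ is the truth value of `$s$ is eventually in $a$' in the topos of sheaves on $T$. Since the join is directed, $\tau^s$ is a $T$-filter, the \emph{filter of tails}. It is proper if $X$ is overt, because then $s_n^*(a) \le \tv{a > 0}$.

We say that $s$ \emph{refines} a $T$-filter $F$ if $F \le \tau^s$ pointwise.

Frame homomorphisms need not preserve infinite meets, so the filter of tails is not stable under change of parameters. However, for $g\colon T' \to T$ we do have $g^*\tau^s \le \tau^{sg}$. Hence if $s$ refines $F$, then $sg$ refines $g^*F$. This suggests that sequences refining $F$ could have a classifying locale. To build it, we make the condition `$a$ is in the filter and contains every term from the $N$th onwards' into an open.

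A \emph{box} is an eventually constant sequence $c = (c_n)_{n \in \N}$ in $\O X$, and $c_\infty$ denotes its eventual value. Boxes form a $\wedge$-semilattice under the pointwise order. We write $a_{=n}$ for the box with $a$ in position $n$ and $1$ elsewhere, and $a_{\ge N}$ for the box with $a$ in all positions $n \ge N$ and $1$ elsewhere.

\begin{definition}
Let $F$ be a $T$-filter on $X$. The locale $p\colon \Seq(F) \to T$ is obtained by adjoining to $\O T$ a generator $[c]$ for each box $c$, preserving finite meets, subject to
\begin{enumerate}[label=(S\arabic*)]
\item $[(\bigvee_i u_i)_{=n}] \le \bigvee_i [(u_i)_{=n}]$ for $n \in \N$ and each family $(u_i)_i$ in $\O X$,
\item $[c] \le F(c_\infty)$ for each box $c$,
\item $F(a) \le \bigvee_N [a_{\ge N}]$ for $a \in \O X$.
\end{enumerate}
\end{definition}

Although there are more generators here than in $T \times X^\N$, they carry no extra data.

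\begin{proposition}\label{prop:universal}
For each $g\colon T' \to T$, the maps $h\colon T' \to \Seq(F)$ with $ph = g$ correspond naturally and bijectively to the $T'$-sequences $s$ refining $g^*F$. The correspondence is given by $s_n^*(u) = h^*[u_{=n}]$ and
\begin{equation}\label{eq:box}
h^*[c] = g^*F(c_\infty) \wedge \bigwedge_{n \in \N} s_n^*(c_n).
\end{equation}
\end{proposition}
\begin{proof}
Given $h$, relation (S1) shows that each $s_n^*$ is a frame homomorphism. Let $w$ be the right-hand side of \eqref{eq:box}. We have $h^*[c] \le w$ by (S2) and because $c \le (c_n)_{=n}$.

For the reverse inequality put $a = c_\infty$. By (S3), $w$ is the join of the increasing sequence $w \wedge h^*[a_{\ge N}]$. If $N$ is so large that $c$ is constant from $N$ onwards, then
\[w \wedge h^*[a_{\ge N}] \le \bigwedge_{n < N} h^*[(c_n)_{=n}] \wedge h^*[a_{\ge N}] = h^*[c].\]
This proves \eqref{eq:box}, so $s$ determines $h$. It also gives $h^*[a_{\ge N}] \le \tau_N^s(a)$, so $s$ refines $g^*F$ by (S3).

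Conversely, let $s$ refine $g^*F$ and define $h^*[c]$ by \eqref{eq:box}. This preserves finite meets and satisfies (S2). It sends $[u_{=n}]$ to $s_n^*(u)$, which gives (S1). Finally, $\bigvee_N h^*[a_{\ge N}] = g^*F(a) \wedge \tau^s(a) = g^*F(a)$, which gives (S3). Naturality is clear from the formula for $s_n^*$.
\end{proof}

In particular, the pullback of $\Seq(F)$ along $g$ is $\Seq(g^*F)$. We call the sequence corresponding to the identity on $\Seq(F)$ the \emph{generic} sequence.

\section{Filters as quotients of sequences}

Deleting or inserting a first term does not change the filter of tails. So by Proposition \ref{prop:universal} there is a \emph{shift} map $\sigma\colon \Seq(F) \to \Seq(F)$ over $T$, sending $(s_n)_n$ to $(s_{n+1})_n$, and
\begin{equation}\label{eq:split}
(s_0,\sigma)\colon \Seq(F) \to X \times \Seq(F)
\end{equation}
is an isomorphism. Similarly, there are endomorphisms $\ev$ and $\od$ over $T$ which send $(s_n)_n$ to $(s_{2n})_n$ and $(s_{2n+1})_n$.

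\begin{theorem}\label{thm:filters}
Let $F$ be a proper $T$-filter on an overt locale $X$.
\begin{enumerate}
\item The map $p\colon \Seq(F) \to T$ is an open quotient.
\item It is the coequaliser of the identity and $\sigma$, and this remains so after pulling back along any map into $T$.
\item Its kernel pair is $(\ev,\od)$.
\item If $T$ is overt, the filter of tails of the generic sequence is exactly $p^*F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $S = \Seq(F)$ and let $s$ be the generic sequence. For a box $c$, let $c > 0$ mean that every $c_n$ is positive.

(i) We apply Lemma \ref{lem:criterion} to the monotone map
\[\pi(c) = F(c_\infty) \wedge \tv{c > 0}.\]
Properness gives $1 = F(1) \le \tv{1 > 0}$, so $\pi(1) = 1$. If $c$ is constant from $N$ onwards, then $[c] \le \bigwedge_{n \le N} s_n^*(c_n) \le \bigwedge_{n \le N} \tv{c_n > 0} = \tv{c > 0}$. With (S2) this yields $[c] \le p^*\pi(c)$. It remains to check the three relations against an arbitrary box $d$.

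For (S1), all the boxes $u_{=n} \wedge d$ have eventual value $d_\infty$ and agree away from position $n$. If $(\bigvee_i u_i) \wedge d_n$ is positive, then so is some $u_i \wedge d_n$. Hence $\pi((\bigvee_i u_i)_{=n} \wedge d) \le \bigvee_i \pi((u_i)_{=n} \wedge d)$.

For (S2), we need $\pi(c \wedge d) \le F(c_\infty) \wedge \pi(d)$, which follows from monotonicity.

For (S3), we need $F(a) \wedge \pi(d) \le \bigvee_N \pi(a_{\ge N} \wedge d)$. The left-hand side equals $F(a \wedge d_\infty) \wedge \tv{d > 0}$. As $F$ is proper, we may therefore assume both $d > 0$ and $a \wedge d_\infty > 0$. Take $N$ such that $d$ is constant from $N$ onwards. Then $a_{\ge N} \wedge d > 0$, and so $\pi(a_{\ge N} \wedge d) = F(a \wedge d_\infty)$, as required.

(ii) Coequalisers of locales are equalisers of frames, and $p^*$ is injective. So we must show that $\sigma^*(w) = w$ implies $p^*p_!(w) \le w$.

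Write $c' = (c_1,c_2,\dots)$. By \eqref{eq:box} we have $[c] = s_0^*(c_0) \wedge \sigma^*[c']$. The isomorphism \eqref{eq:split} turns $\sigma$ into a product projection. Thus $\sigma$ is open and
\begin{equation}\label{eq:shift}
\sigma_!(p^*(t) \wedge [c]) = \tv{c_0 > 0} \wedge p^*(t) \wedge [c'].
\end{equation}

Now suppose $\sigma^*(w) = w$, so that $\sigma_!(w) \le w$. Consider a basic open $p^*(t) \wedge [c] \le w$ and put $a = c_\infty$. By the formula for $p_!$, it is enough to prove $p^*(t \wedge F(a)) \le w$ assuming $c > 0$. Applying \eqref{eq:shift} until the box becomes constant gives $p^*(t) \wedge [a_{\ge 0}] \le w$. Applying $\sigma^*$ to this $N$ times gives $p^*(t) \wedge [a_{\ge N}] \le w$. Taking the join over $N$ and using (S3), we obtain $p^*(t \wedge F(a)) \le w$.

For the pullback along $g\colon T' \to T$, apply the same result to the proper filter $g^*F$.

(iii) For any sequence $r$ we have $\tau^r_{2N} = \tau_N^{\ev(r)} \wedge \tau_N^{\od(r)}$. So $r$ refines a filter if and only if its even and odd parts both do. By Proposition \ref{prop:universal}, interleaving is inverse to $(\ev,\od)\colon S \to S \times_T S$.

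(iv) By (i), $S$ is overt. It therefore suffices to take a \emph{positive} basic open $w = p^*(t) \wedge [c]$ below some $\tau^s_N(b)$ and show that $w \le p^*F(b)$. Since $w \le \tv{c > 0}$, we have $c > 0$. Increase $N$ so that $c$ has constant value $a$ from $N$ onwards.

By \eqref{eq:shift}, $w' = (\sigma_!)^N(w)$ equals $p^*(t) \wedge [a_{\ge 0}]$. It is positive because $w \le (\sigma^*)^N(w')$. From $w \le s_N^*(b) = (\sigma^*)^N s_0^*(b)$ we obtain $w' \le s_0^*(b)$. But $w' = s_0^*(a) \wedge \sigma^*(w')$, so under \eqref{eq:split} this reads $a \oplus w' \le b \oplus 1$. Projecting to $X$ gives $a \le b$. Hence $w \le p^*F(a) \le p^*F(b)$.
\end{proof}

Our first application involves no uniformity. Let $f\colon X \to Y$ be a locale map, $s$ a $T$-sequence in $X$ and $y\colon T \to Y$. We say $fs$ \emph{converges} to $y$ if it is eventually in each neighbourhood of $y$, that is, if $y^*(b) \le \tau^s(f^*(b))$ for all $b \in \O Y$.

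\begin{theorem}\label{thm:dense}
For every $f\colon X \to Y$ there is a locale $\Conv(f)$ classifying the pairs $(s,y)$ such that $fs$ converges to $y$. Let $p\colon \Conv(f) \to Y$ be the projection.
\begin{enumerate}
\item If $X$ is overt, then $p$ corestricts to an open quotient onto the weak closure of the image of $f$. This quotient is the coequaliser of the identity and the shift.
\item If $Y$ is overt, then $p$ is an open quotient if and only if $X$ is overt and $f$ is strongly dense.
\end{enumerate}
\end{theorem}
\begin{proof}
The right adjoint $f_*$ is a $Y$-filter on $X$. The inequalities $b \le f_*f^*(b)$ and $f^*f_*(a) \le a$ show that $fs$ converges to $y$ if and only if $s$ refines $y^*f_*$. So we can take $\Conv(f) = \Seq(f_*)$.

(i) Let $i\colon Z \hookrightarrow Y$ be the weak closure. For the generic sequence we have $p^*(b) \le \tau^s(f^*(b)) \le \tv{f^*(b) > 0}$, so $p$ factors through $Z$. Hence $\Conv(f)$ coincides with its pullback $\Seq(i^*f_*)$. The filter $i^*f_*$ is proper, since $i^*f_*(a) \le \tv{f^*f_*(a) > 0} \le \tv{a > 0}$. Now apply Theorem \ref{thm:filters}.

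(ii) Sufficiency follows from (i). Conversely, if $p$ is an open quotient, then $\Conv(f)$ is overt. Constant sequences give a section of $s_0\colon \Conv(f) \to X$, so $X$ is overt. By (i) the epimorphism $p$ factors through $Z$, and so $Z = Y$.
\end{proof}

\section{The completion as an open quotient}

Let $(X,\U)$ be a pre-uniform locale. We take the textbook definition of a Cauchy sequence and interpret its quantifiers as meets and joins in $\O T$.

\begin{definition}
For a $T$-sequence $s$ in $X$ and $U \in \U$, put
\[E^s_N(U) = \bigwedge_{n,n' \ge N}\ \bigvee_{u \in U} s_n^*(u) \wedge s_{n'}^*(u).\]
We say $s$ is \emph{Cauchy} if $\bigvee_N E^s_N(U) = 1$ for all $U \in \U$.
\end{definition}

It is enough to check this on a base for $\U$. For any open $v$ we have $s_N^*(v) \wedge s_N^*(u) \le \tv{v \wedge u > 0}$, and so taking $n' = N$ in the definition gives
\begin{equation}\label{eq:star}
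E^s_N(U) \wedge s_N^*(v) \le \tau^s_N(\st(v,U)).
\end{equation}

\begin{lemma}\label{lem:cauchy}
A $T$-sequence $s$ is Cauchy if and only if it refines a regular Cauchy $T$-filter. Such a filter is unique and is given by $G(a) = \bigvee_{b \ub a} \tau^s(b)$. The corresponding map $y\colon T \to \Cvar X$ is the unique one to which $\gamma s$ converges.
\end{lemma}
\begin{proof}
If $s$ refines a Cauchy filter then it is Cauchy, since $\tau_N^s(u) \le E_N^s(U)$ for $u \in U$.

Suppose $s$ is Cauchy. Given $U \in \U$, take $V \in \U$ with $V^\star$ refining $U$. By \eqref{eq:star},
\[1 = \bigvee_N \bigvee_{v \in V} E^s_N(V) \wedge s_N^*(v) \le \bigvee_{v \in V} \tau^s(\st(v,V)) \le \bigvee_{u \in U} \tau^s(u).\]
Thus $\tau^s$ is a Cauchy filter. Now $G$ preserves finite meets because $\ub$ is closed under them. It lies below $\tau^s$, so it is proper and is refined by $s$. It is regular by interpolation. It is Cauchy because each $v \in V$ satisfies $v \ub u$ for some $u \in U$, whence $\bigvee_{u \in U} G(u) \ge \bigvee_{v \in V} \tau^s(v) = 1$.

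Let $H \le \tau^s$ be any regular Cauchy filter. Regularity gives $H \le G$. If $b \ub_U a$, then
\[\tau^s(b) = \bigvee_{u \in U} \tau^s(b) \wedge H(u) \le \bigvee_{u \in U} \tv{b \wedge u > 0} \wedge H(u) \le H(a),\]
where we used $\tau^s(b) \wedge H(u) \le \tau^s(b \wedge u)$. So $G \le H$.

Finally, $b \ub a$ implies $b \le \gamma^*(\widetilde a)$, so $y^*(\widetilde a) = G(a) \le \tau^s(\gamma^*(\widetilde a))$. The opens $\widetilde a$ form a base, and hence $\gamma s$ converges to $y$. If $\gamma s$ converges to $z$, then $z^*(\widetilde a) \le \tau^s(\gamma^*(\widetilde a)) \le \tau^s(a)$, so $s$ refines the filter of $z$ and $z = y$.
\end{proof}

The last step also shows that $s$ is Cauchy whenever $\gamma s$ converges.

\begin{definition}
We write $\Lim\colon \Cau(X) \to \Cvar X$ for the projection $\Seq(F) \to \Cvar X$, where $F$ is the filter $a \mapsto \widetilde a$.
\end{definition}

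\begin{theorem}\label{thm:main}
Let $X$ be a pre-uniform locale.
\begin{enumerate}
\item The generic sequence defines a monomorphism $\Cau(X) \to X^\N$, through which a $T$-sequence factors if and only if it is Cauchy.
\item The limit map $\Lim\colon \Cau(X) \to \Cvar X$ is an open quotient with kernel pair $(\ev,\od)$.
\item The limit map is the coequaliser of the identity and the shift, stably under pullback. In particular,
\[\O\Cvar X \cong \{w \in \O\Cau(X) \mid \sigma^*(w) = w\}.\]
\item Under this isomorphism, the uniformity of $\Cvar X$ is generated by the covers $\{\tau^s(u) \mid u \in U\}$ for $U \in \U$, where $s$ is the generic sequence.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:universal}, a map $T \to \Cau(X)$ is a regular Cauchy $T$-filter together with a sequence refining it. By Lemma \ref{lem:cauchy} this amounts to a Cauchy $T$-sequence, which proves (i). The other parts are Theorem \ref{thm:filters}. For (iv) we use that $\Cvar X$ is overt, so that $\Lim^*(\widetilde u) = \tau^s(u)$.
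\end{proof}

Part (i) determines $\Cau(X)$ up to unique isomorphism. So the theorem describes the completion, including its uniformity, without mention of filters, moduli or a base. By Lemma \ref{lem:cauchy}, the unit $\gamma$ is recovered by taking limits of constant sequences.

\section{Moduli of Cauchyness}\label{sec:moduli}

Let $\B$ be a base for $\U$. We write $M_\B(X)$ for the locale of modulated Cauchy sequences from \cite[Definition 2.1]{manuell2024sequences}. In our notation, a map $T \to M_\B(X)$ consists of a $T$-sequence $s$ and opens $[m(U) = k] \in \O T$ for $U \in \B$ and $k \in \N$ such that
\[\bigvee_k [m(U) = k] = 1 \qquad\text{and}\qquad [m(U) = k] \le E^s_k(U).\]
Such a sequence is Cauchy, so forgetting $m$ gives a map $r\colon M_\B(X) \to \Cau(X)$. Manuell's limit map $q\colon M_\B(X) \to \Cvar X$ is defined in \cite[\S 3]{manuell2024sequences} by
\[q^*(\widetilde u) = \bigvee_{U \in \B}\ \bigvee_{v \ub_U u' \ub u}\ \bigvee_{k' \le k} [m(U) = k'] \wedge s_k^*(v).\]
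We can now recover his theorem from ours.

\begin{proposition}
We have $q = \Lim \circ r$, and $r$ has a section. Consequently, $q$ is a lower triquotient. However, $q$ need not be open.
\end{proposition}
\begin{proof}
By \eqref{eq:star}, each term of the join defining $q^*(\widetilde u)$ lies below $\tau^s(u)$. So $q = \Lim \circ r$ by the uniqueness in Lemma \ref{lem:cauchy}. Equipping the generic Cauchy sequence with $[m(U) = k] = E^s_k(U)$ gives a section $e$ of $r$. Then $qe = \Lim$ and Lemma \ref{lem:cancel} applies.

For the last claim, let $X$ be the discrete locale $\Q$ with its metric uniformity, so that $\Cvar X = \R$. Let $\B$ contain the cover $U$ by open rational intervals of length $1$, and consider $w = [m(U) = 0] \wedge s_0^*\{0\}$. This is disjoint from each $s_n^*(\Q \cap (1,\infty))$, and hence from $q^*(1,\infty)$. On the other hand, the sequence $x_n = 1 - 2^{-n}$ with modulus $[m(V) = k] = E^x_k(V)$ is a point of $w$ with limit $1$. If $q$ were open, $q_!(w)$ would be a neighbourhood of $1$ disjoint from $(1,\infty)$, which is impossible.
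\end{proof}

The moduli above are relations. Let $M^1_\B(X)$ be the sublocale on which they are functions, given by $[m(U) = k] \wedge [m(U) = l] = 0$ for $k \ne l$. Write $q_1$ for the restriction of $q$ to it. We now show that some hypothesis on $\B$ is needed for $q_1$ to be a quotient constructively.

\begin{theorem}\label{thm:single}
If $\B$ has decidable equality, then $q_1\colon M^1_\B(X) \to \Cvar X$ is a lower triquotient. Moreover, the following are equivalent:
\begin{enumerate}
\item the law of excluded middle holds,
\item $q_1$ is a lower triquotient for every $X$ and every base $\B$,
\item $q_1$ is a regular epimorphism for every $X$ when $\B = \U$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the topos of sheaves on $\Cau(X)$, the opens $E^s_k(U)$ for $k \in \N$ define an inhabited subset $K_U \subseteq \N$ for each $U \in \B$. Henry \cite[Proposition 2.3.7]{henry2016localic} proves constructively that a product of positive overt locales, indexed by a set with decidable equality, is positive and overt. So if $\B$ has decidable equality, $\prod_{U \in \B} K_U$ corresponds to an open quotient $K \to \Cau(X)$. The product projections provide a single-valued modulus, and hence a map $e\colon K \to M^1_\B(X)$ over $\Cau(X)$. Now $q_1e$ is a composite of two open quotients and Lemma \ref{lem:cancel} applies.

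This proves the first claim and that (i) implies (ii). Since lower triquotients are regular epimorphisms, (ii) implies (iii).

Assume (iii) and let $P$ be a truth value. Take $X = \N$ with the uniformity generated by the partitions $U_i = \{\{0\},\dots,\{i-1\},\{n \mid n \ge i\}\}$. Each
\[U_i^P = U_i \cup \{a \in \O X \mid a > 0 \text{ and } P\}\]
is a uniform cover, and if $P$ holds these covers are all equal. Therefore the open
\[D = \bigvee_i \bigvee_{k \ne l} [m(U_0^P) = k] \wedge [m(U_i^P) = l]\]
of $M^1_\U(X)$ satisfies $D \wedge \tv{P} = 0$. Put $o = \bigvee_j \widetilde{\{j\}} \in \O\Cvar X$ and $W = D \vee q_1^*(o)$. We claim that
\begin{equation}\label{eq:W}
W \wedge \tv{P} = q_1^*(o) \wedge \tv{P} \qquad\text{and}\qquad W \vee \tv{P} = 1.
\end{equation}

The first equation is immediate. For the second, note that the opens
\[v = [m(U_0^P) = k] \wedge s_k^*\{j\} \wedge [m(U_{j+1}^P) = l]\]
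for $j,k,l \in \N$ form a cover. If $k \ne l$, then $v \le D$. If $k = l$, then $v \le E^s_k(U_{j+1}^P) \wedge s_k^*\{j\}$, and so $v \le \tv{P} \vee s_n^*\{j\}$ for all $n \ge k$. For each block $u \in U_{j+1}$ other than $\{j\}$, it follows that $v \wedge q_1^*(\widetilde u) \le v \wedge \tau^s(u) \le \tv{P}$. As the opens $\widetilde u$ for $u \in U_{j+1}$ cover $\Cvar X$, we obtain $v \le \tv{P} \vee q_1^*(o)$. This proves \eqref{eq:W}.

By assumption $q_1$ is the coequaliser of some pair $g,h$. By \eqref{eq:W}, the opens $g^*(W)$ and $h^*(W)$ have the same meet and the same join with $\tv{P}$, so they are equal by distributivity. Hence $W = q_1^*(b)$ for some $b$. Since $q_1^*$ is injective, $b \wedge \tv{P} \le o$ and $b \vee \tv{P} = 1$.

Finally, consider the limit of the Cauchy sequence $0,1,2,\dots$. This is a point of $\Cvar X$ which does not lie in $o$. If $Q$ is the statement that it lies in $b$, we obtain $\neg(Q \wedge P)$ and $Q \vee P$. Thus $\neg P \vee P$.
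\end{proof}

\section{Sublocales of the locale of all sequences}

Could the completion be obtained using only the product topology on sequences? Call a sublocale $S \hookrightarrow X^\N$ \emph{Cauchy} if the $S$-sequence of projections is Cauchy. It then has a limit map $\ell\colon S \to \Cvar X$. Working from now on in ZFC, we determine when $\ell$ can be an open quotient for a uniform \emph{space} $X$. As in \cite{manuell2024sequences}, this means a pre-uniformity on a discrete locale.

The obstruction is one of size. For $b \in \O\Cvar X$, let $\wt(b)$ be the least cardinality of a base for the open sublocale $b$, and let $\kappa(b) = \max(|\gamma^*(b)|,\aleph_0)$. We call $b$ \emph{tame} if $\wt(b) \le \kappa(b)$.

\begin{theorem}\label{thm:product}
For a uniform space $X$ the following are equivalent:
\begin{enumerate}
\item the limit map of some Cauchy sublocale of $X^\N$ is an open quotient,
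\item the limit map of some Cauchy sublocale of $X^\N$ is a lower triquotient,
\item the top element of $\O\Cvar X$ is tame, and the tame opens form a base.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $Y = \Cvar X$. Let $L$ be the $\wedge$-semilattice of finite words in $X$, in which the extensions of a word lie below it, with a bottom element $\bot$ adjoined. The frame $\O X^\N$ is presented by the cylinders $[\alpha]$ for $\alpha \in L$, preserving finite meets, subject to
\begin{equation}\label{eq:cylinder}
[\bot] \le 0 \qquad\text{and}\qquad [\alpha] \le \bigvee_{x \in X} [\alpha x] \quad\text{for each word $\alpha$.}
\end{equation}

Clearly (i) implies (ii). Assume (ii), with limit map $\ell\colon S \to Y$. If $w \in \O S$ and $b \le \ell_\#(w)$, then $b = \ell_\#(w \wedge \ell^*(b))$. So $\ell_\#$ sends any base of $w$ to a base of $\ell_\#(w)$. Taking $w = 1$ and the base of cylinders shows that $1$ is tame.

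Next let $b \in \O Y$. By Lemma \ref{lem:cauchy} we have $\ell^*(b) \le \tau^s(\gamma^*(b))$. Hence $\ell^*(b)$ is a join of cylinders $[\alpha] \in \O S$ satisfying $[\alpha] \le s_n^*\gamma^*(b)$ for all $n \ge |\alpha|$. Such a cylinder has a base consisting of the $[\alpha\beta]$ with $\beta$ a word in $\gamma^*(b)$, since its other extensions vanish in $\O S$. Applying $\ell_\#$, we see that $b$ is a join of opens $b'$ with $\wt(b') \le \kappa(b)$. Each $b'$ is either tame or satisfies $\kappa(b') < \kappa(b)$. By induction on $\kappa(b)$, every open is a join of tame ones. This proves (iii).

Now assume (iii). We first show that each tame $b$ has a base $(b_x)_{x \in \gamma^*(b)}$ of tame opens.

Suppose $\gamma^*(b)$ is finite. Its image is dense in $b$, and is closed because points of regular locales are closed. So $b$ is finite and discrete, and we let $b_x$ be the open point $\gamma(x)$.

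Suppose instead that $\gamma^*(b)$ is infinite, and take a base $A$ of $b$ with $|A| \le |\gamma^*(b)|$. For each pair $a,a' \in A$ choose a tame $d$ with $a \le d \le a'$, if there is one. Each $a' \in A$ is a join of tame opens, which are in turn joins of members of $A$. So $a'$ is a join of chosen opens. These therefore form a nonempty base of size at most $|\gamma^*(b)|$, which we index by $\gamma^*(b)$, allowing repetitions.

We now label words by tame opens. Define a monotone map $\lambda\colon L \to \O Y$ by sending $\bot$ to $0$ and the empty word to $1$, and setting
\[\lambda(\alpha x) = \begin{cases} \lambda(\alpha)_x & \text{if } x \in \gamma^*\lambda(\alpha), \\ 0 & \text{otherwise.} \end{cases}\]
For every word $\alpha$ and every $b \in \O Y$ we then have
\begin{equation}\label{eq:label}
b \wedge \lambda(\alpha) = \bigvee\{\lambda(\alpha x) \mid x \in X,\ \lambda(\alpha x) \le b\}.
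\end{equation}
Form $\ell\colon S \to Y$ by adjoining the cylinders to $\O Y$, subject to \eqref{eq:cylinder} and
\begin{equation}\label{eq:graph}
[\alpha] \le \lambda(\alpha), \qquad b \le \bigvee\{[\alpha] \mid \lambda(\alpha) \le b\}.
\end{equation}

We apply Lemma \ref{lem:criterion} with $\pi = \lambda$. Its first condition is clear. We check the relations against $\delta \in L$, which we may assume to be a word. The first relations of \eqref{eq:cylinder} and \eqref{eq:graph} are immediate. The second relation of \eqref{eq:cylinder} requires $\lambda(\alpha \wedge \delta) \le \bigvee_x \lambda(\alpha x \wedge \delta)$. If $\alpha$ extends $\delta$, this is \eqref{eq:label} with $b = 1$. If $\delta$ properly extends $\alpha$, then $\alpha x \wedge \delta = \delta$ for some $x$. Otherwise the left-hand side is $0$. The second relation of \eqref{eq:graph} requires $b \wedge \lambda(\delta) \le \bigvee\{\lambda(\alpha \wedge \delta) \mid \lambda(\alpha) \le b\}$, which follows from \eqref{eq:label} by taking $\alpha = \delta x$. So $\ell$ is an open quotient.

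By \eqref{eq:graph}, $\ell^*(b) = \bigvee\{[\alpha] \mid \lambda(\alpha) \le b\}$. Thus the cylinders generate $\O S$, and $S \to X^\N$ is an embedding. Finally, suppose $\lambda(\alpha) \le b$ and $\beta$ extends $\alpha$. Then $[\beta x] = 0$ unless $x \in \gamma^*\lambda(\beta) \subseteq \gamma^*(b)$. Hence $[\alpha] \le s_n^*\gamma^*(b)$ for all $n \ge |\alpha|$. It follows that $\gamma s$ converges to $\ell$, so $S$ is Cauchy with limit map $\ell$.
\end{proof}

For a metric space every open $b$ is tame, since balls with rational radii and centres in $\gamma^*(b)$ provide a base. The criterion also holds for the set $\omega_1$ with the uniformity generated by the finite open covers in the order topology. Here the completion is $\omega_1 + 1$. Every open has weight at most $\aleph_1$, and an open containing only countably many points of $\omega_1$ is second countable. So a sublocale of $\omega_1^\N$ suffices, even though no sequence of points of $\omega_1$ converges to the top point.

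By contrast, the criterion fails for $\N$ with the uniformity of finite covers, whose completion is $\beta\N$. In this case no sublocale of $\N^\N$ even admits an epimorphism onto the completion. Such a sublocale has at most $2^{\aleph_0}$ opens, while $\beta\N$ has $2^{2^{\aleph_0}}$ closed points.

\section{Discussion}

\subsection{Relation to the spatial setting}

Theorem \ref{thm:dense} is a Fr\'echet--Urysohn property that holds for all locales: each point in the closure of a sublocale has a nonzero locale of sequences converging to it. That locale may well have no points. This happens for $\N \hookrightarrow \beta\N$ over each free ultrafilter, where the boxes play the role of Mathias conditions.

The description by the shift also has no counterpart for sets of points. Two rational sequences with the same limit usually have no tail in common. Theorem \ref{thm:main} says that no shift-invariant \emph{open} can separate them.

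\subsection{Limitations and further questions}

We cannot strengthen Theorem \ref{thm:main} by asking for local sections. A map from an interval to $\Cau(\Q)$ is a sequence of maps into the discrete locale $\Q$, so it is constant.

Theorem \ref{thm:product} is classical and treats only uniform spaces. We do not know the corresponding criterion for general pre-uniform locales. It cannot depend only on counting points, since constant sequences suffice for any complete uniform locale, even one without points.

\end{document}
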